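\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\,\mathrm d}

\title{Integrated empirical measures and the classification of\\ solvable generalized Anderson-Darling statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hwang and Kuriki found the Karhunen-Lo\`eve expansion of the limiting $m$-fold integrated empirical process under the weight $(x(1-x))^{-m}$, together with a finite product for the moment generating function of the limit law. For every $m\ge2$, we extend both results to the weights $(x(1-x)q(x))^{-m}$ with $q$ a positive polynomial of degree at most two. These are the only smooth weights whose eigenfunctions are those of a second-order operator. We then determine all weights with rational logarithmic derivative for which the eigenequation can be solved through second-order equations. The list consists of the $(-m)$-th powers of quartics, a family of pure powers, and three families attached to triangular tilings of the plane. In particular, $(x(1-x))^{-\gamma}$ with $0\le\gamma<2m$ has closed-form eigenfunctions if and only if $\gamma=0$, $\gamma=m$, $\gamma=4m/3$ with $3\nmid m$, or $\gamma=3m/2$ with $m$ odd. The inverse-variance weight is never among them.
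\end{abstract}

\section{Introduction}

\subsection{Scope and summary}

A quadratic goodness-of-fit statistic is easiest to use when the Karhunen-Lo\`eve (KL) expansion of its limiting process is known. Such cases have usually been found one at a time. For statistics based on integrated empirical measures, we ask here for the complete list.

\paragraph{The generalized Anderson-Darling statistics.}
Let $X_1,\dots,X_N$ be i.i.d.\ and, under the null hypothesis, uniform on $[0,1]$. The template function $\tau_m(\cdot\,;x)$ of Hwang and Kuriki (2024) is $t\mapsto(x-t)_+^{m-1}/(m-1)!$ minus its projection in $L^2[0,1]$ onto the polynomials of degree less than $m$. Put
\[
B_N^{[m]}(x)=\frac1{\sqrt N}\sum_{1\le i\le N}\tau_m(X_i;x),\qquad
A_N^{[m]}(w)=\int_0^1B_N^{[m]}(x)^2w(x)\dd x .
\]
Their generalized Anderson-Darling statistic is the case $w=(x(1-x))^{-m}$. Their Theorems 2.3 and 2.4 show that its eigenvalues are $1/(k(k+1)\cdots(k+2m-1))$, that its eigenfunctions are associated Legendre functions, and that the moment generating function (MGF) of its limit law is a product of $m$ factors.

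\paragraph{The choice of the weight.}
By their Theorem 2.2,
\begin{equation}\label{var}
\operatorname{Var}B_N^{[m]}(x)=\frac{(x(1-x))^{2m-1}}{(2m-1)(m-1)!^2}.
\end{equation}
So for $m\ge2$ the solvable weight differs from the inverse variance, which was the choice of Anderson and Darling (1952). One would like to know whether the inverse variance, or any other weight, is solvable too.

Throughout, $m\ge2$, $n=2m$ and $D=\mathrm d/\mathrm dx$. A \emph{weight} is a positive $C^\infty$ function on $(0,1)$ with
\begin{equation}\label{trace}
\int_0^1(x(1-x))^{2m-1}w(x)\dd x<\infty .
\end{equation}
Its KL expansion is governed by the eigenequation
\begin{equation}\label{ode}
(-1)^mu^{(2m)}=\lambda wu .
\end{equation}
We call $w$ \emph{semiclassical} if $w'/w$ is rational, and \emph{of power type} if $w=c\prod_e(x-e)^{\gamma_e}$, a finite product with $e,\gamma_e\in\C$. In the latter case, put $\gamma_\infty=-4m-\sum_{e\in\C}\gamma_e$, and define $\nu_e\in\C\cup\{\infty\}$ at each point $e$ of the Riemann sphere by
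\[
\gamma_e=-2m(1-1/\nu_e).
\]
The \emph{signature} of $w$ is the list of those $\nu_e$ that differ from $1$.

\paragraph{Contributions of this paper.}
First, we extend the KL expansion and the finite product formula to $w=(x(1-x)q(x))^{-m}$, where $\deg q\le2$ and $q>0$ on $[0,1]$ (Theorem \ref{thm:KL}). The result of Hwang and Kuriki is the case $q=1$. No other weight has the eigenfunctions of a second-order operator (Theorem \ref{thm:conv}). For one-sided weights such as $x^{-m}$, the product is replaced by an $m\times m$ determinant (Theorem \ref{thm:det}).

Second, we allow arbitrary combinations of algebraic operations, integrations and solutions of second-order linear equations. For semiclassical $w$, equation \eqref{ode} is solvable in this sense for all $\lambda$ if and only if $w$ appears in Table \ref{tab} (Theorem \ref{thm:class}).

\begin{table}[h]
\centering
\caption{The solvable semiclassical weights. The first four rows together are the weights $a(x)^{-m}$ with $a$ a polynomial of degree at most $4$.}\label{tab}
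\medskip
\begin{tabular}{lll}
Signature & Condition & Examples\\ \hline
$(2,2,2,2)$ & none & $(x(1-x)(1+x))^{-m}$\\
$(2,2,\infty)$ & none & $(x(1-x))^{-m}$, $(x(2-x))^{-m}$\\
$(2,-2)$ & none & $x^{-m}$\\
$(\infty,\infty)$, $(-1)$ & none & $(1+x)^{-2m}$, $1$\\ \hline
$(\nu,-\nu)$, $\nu=3,4,\dots$ & $\gcd(\nu,2m)\le2$ & $x^{-2m+2m/\nu}$\\
$(3,3,3)$ & $3\nmid m$ & $(x(1-x))^{-4m/3}$\\
$(2,4,4)$ & $m$ odd & $(x(1-x))^{-3m/2}$\\
$(2,3,6)$ & $3\nmid m$ & $x^{-m}(1-x)^{-4m/3}$
\end{tabular}
\end{table}

For a semiclassical weight outside the table, we also prove that at most finitely many eigenfunctions have a closed form. This last statement is left open in one case: algebraic weights for which some $\gamma_e$ is a negative integer multiple of $2m$. The exception does not affect the weights $(x(1-x))^{-\gamma}$ with $\gamma\ge0$ (Corollary \ref{co:sym}).

\paragraph{Organization of the paper.}
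Sec.~\ref{sec:lit} reviews earlier work. The expansions and MGFs are derived in Sec.~\ref{sec:quartic}, and the classification is proved in Sec.~\ref{sec:class}.

\subsection{A brief review of related literature}\label{sec:lit}

\paragraph{Weighted statistics.}
Many solvable weights are known for $m=1$; see Sinclair, Spurr and Ahmad (1990), Rodr\'iguez and Viollaz (1995), Deheuvels and Martynov (2003) and Pycke (2021). There \eqref{ode} already has order two, so our question does not arise. Lachal (2011) relates bridges of integrated Brownian motion to the operator $D^{2m}$. Nazarov and Petrova (2023) survey the spectral theory of such processes, with and without weights.

\paragraph{Solvable differential equations.}
Several entries of Table \ref{tab} are classical as differential equations. The fourth row reduces to constant coefficients and the third to Bessel's equation. The identity in Lemma \ref{lm:poly} is closely tied to the Brioschi-Halphen theory of Lam\'e's equation with half-integer index (Whittaker and Watson, 1927, Ch.~23). The signatures, without the conditions on $m$, are those of the Briot-Bouquet binomial equations with single-valued solutions.

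The work closest to Sec.~\ref{sec:class} is that of Etingof and Rains (2011, Sec.~2), which goes back to Picard and Halphen. For algebraically integrable operators, they obtain a congruence condition on the local exponents by rescaling at a pole, and they deduce integrability on an elliptic curve from trivial local monodromy. We use both ideas, with second-order equations in place of first-order ones. Combot (2016) studies a related classification problem for Schr\"odinger potentials. Our notion of closed form is that of Singer (1985), and our main tools are due to Katz (1990).

\section{The statistics with quartic weights}\label{sec:quartic}

In this section we treat the weights $a^{-m}$ with $\deg a\le4$, after recording some standard facts valid for all weights.

\subsection{The limiting process}

Let $B$ be a Brownian bridge and $B^{[m]}(x)=\int_0^1\tau_m(t;x)\dd B(t)$. Let $H_0^m$ be the space of functions with $u^{(m)}\in L^2[0,1]$ and $u^{(j)}(0)=u^{(j)}(1)=0$ for $j<m$, normed by $\|u^{(m)}\|_2$. An \emph{eigenfunction} is a nonzero solution of \eqref{ode} in $H_0^m$.

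\begin{lm}\label{lm:limit}
For every weight, $L^2(w\dd x)$ has an orthonormal basis of eigenfunctions $u_k$, with parameters $\lambda_k>0$. For any such basis there are i.i.d.\ $N(0,1)$ variables $\xi_k$ with
\begin{equation}\label{KL}
B^{[m]}=\sum_{k\ge1}\lambda_k^{-1/2}u_k\,\xi_k\quad\text{in $C^{m-1}[0,1]$ almost surely.}
\end{equation}
Moreover, $A_N^{[m]}(w)\stackrel d\to A^{[m]}(w):=\sum_k\xi_k^2/\lambda_k$.
\end{lm}

\begin{proof}
The map $f\mapsto\int\tau_m(t;\cdot)f(t)\dd t$ kills the polynomials of degree less than $m$. On their orthogonal complement it is $m$-fold integration, an isometry onto $H_0^m$. So $H_0^m$ is the Cameron-Martin space of $B^{[m]}$.

By \eqref{var} and \eqref{trace}, the centered variable $\tau_m(X_1;\cdot)$ has a finite second moment in $L^2(w\dd x)$. Hence the Hilbert space central limit theorem applies, and the dense embedding $H_0^m\subset L^2(w\dd x)$ is Hilbert-Schmidt. Its singular vectors solve $\int u^{(m)}v^{(m)}=\lambda\int uvw$ for all $v\in H_0^m$, which is equivalent to \eqref{ode}. The functions $\lambda_k^{-1/2}u_k$ form an orthonormal basis of $H_0^m$, so \eqref{KL} follows from the It\^o-Nisio theorem.
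\end{proof}

\subsection{Reduction to a second-order operator}

Let $a=\sum_{i\le4}a_ix^i$ be positive on $(0,1)$, put $c_m=(m-1)(2m-1)/6$, and define
\[
L=-aD^2+(m-1)a'D-c_ma''=-a^mD\,a^{1-m}D-c_ma''.
\]
Direct calculation gives
\begin{equation}\label{mon}
\begin{aligned}
-Lx^j={}&a_0j(j-1)x^{j-2}+a_1j(j-m)x^{j-1}+a_2\bigl(j(j-n+1)+2c_m\bigr)x^j\\
&+a_3(j-n+1)(j-m+1)x^{j+1}+a_4(j-n+1)(j-n+2)x^{j+2}.
\end{aligned}
\end{equation}
Thus $L$ preserves the space $\mathcal P$ of polynomials of degree less than $n$.

\begin{lm}\label{lm:poly}
There is a monic polynomial $\Pi$ of degree $m$ such that
\begin{equation}\label{poly}
(-1)^ma^mD^{2m}=\Pi(L).
\end{equation}
If $a_0=0\ne a_1$, then $\Pi$ is the characteristic polynomial of $L$ on $\operatorname{span}(x^m,\dots,x^{2m-1})$.
\end{lm}

\begin{proof}
Both $L$ and $M=(-1)^ma^mD^n$ are formally symmetric with respect to $a^{-m}\dd x$. A nonzero symmetric operator has even order, and a nonzero skew-symmetric one has odd order. The commutator $[L,M]$ is skew-symmetric, and its coefficient of $D^{n+1}$ is a multiple of $2a(a^m)'-na'a^m=0$. So its order is at most $n-1$. It kills the $n$-dimensional space $\mathcal P$, and therefore vanishes.

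If a symmetric operator of order $2j$ commutes with $L$, its leading coefficient $p$ satisfies $ap'=ja'p$, so $p$ is a constant multiple of $a^j$. Subtracting a multiple of $L^j$ and repeating, we obtain \eqref{poly}.

If $a_0=0\ne a_1$, then by \eqref{mon} the stated span is invariant and has $x^{n-1}$ as a cyclic vector. Since $\Pi(L)$ kills it, the last claim follows.
\end{proof}

For example, $\Pi(z)=z^2-a_2^2+3a_1a_3$ when $m=2$ and $a_0=0\ne a_1$.

Assume for the rest of this section that $a_0=0<a_1$. The equation $Lh=zh$ has exponents $0$ and $m$ at every simple zero of $a$. Let $h(x,z)=x^m+\cdots$ be its analytic solution of exponent $m$ at $0$; the coefficients are computed recursively from \eqref{mon}. Let $\eta_j(s)$, $0\le j<m$, be the roots of $\Pi(z)=2s$.

\subsection{KL expansions and the MGF of the limit law}

\begin{thm}\label{thm:KL}
Let $a=x(1-x)q(x)$, where $\deg q\le2$ and $q>0$ on $[0,1]$, and let $w=a^{-m}$. Then $\Psi(z):=\lim_{x\uparrow1}h(x,z)$ is entire, and its zeros $z_1<z_2<\cdots$ are real and simple. The expansion \eqref{KL} holds with
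\[
\lambda_k=\Pi(z_k),\qquad u_k\propto h(\cdot,z_k),
\]
and it remains uniformly convergent on $[0,1]$ after multiplication by $\sqrt w$. For $2s<\min_k\lambda_k$,
\begin{equation}\label{mgf}
\E\,e^{sA^{[m]}(w)}=\Biggl(\prod_{0\le j<m}\frac{\Psi(\eta_j(0))}{\Psi(\eta_j(s))}\Biggr)^{1/2}.
\end{equation}
\end{thm}

\begin{proof}
The substitution $h=a^mv$ turns $L$ into
\[
-a^{-m}D\,a^{m+1}D-\tfrac16(m+1)(2m+1)a''\quad\text{on }L^2(a^m\dd x).
\]
Take the self-adjoint realization given by the closure of its form on $C^\infty[0,1]$. The norm and the form $\int a^{m+1}v'^2$ are comparable to those for $q=1$, which belong to the Gegenbauer polynomials. Hence the resolvent is compact.

A solution of $Lh=zh$ lies in $L^2(w\dd x)$ exactly when it has exponent $m$ at both ends, and then $v$ is analytic on $[0,1]$. So the eigenvalues are the zeros $z_k$ of $\Psi$, and the functions $h_k=h(\cdot,z_k)$ form an orthogonal basis of $L^2(w\dd x)$. They lie in $H_0^m$, and by \eqref{poly} they solve \eqref{ode} with $\lambda=\Pi(z_k)$. This gives \eqref{KL}. Its remainders are $o(1)\,(x(1-x))^{m-1}$ uniformly in $x$, and $m-1\ge m/2$, so multiplication by $\sqrt w$ preserves uniform convergence.

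Next, $h$ satisfies
\[
h(x)=ma_1^{1-m}\int_0^xa^{m-1}-\int_0^xa(y)^{m-1}\int_0^y(z+c_ma'')\,a^{-m}h\,\dd t\dd y .
\]
On $[0,\frac12]$, the $j$-th term of the Neumann series is at most $C^{j+1}(1+|z|)^jx^{m+j}/j!^2$. Hence $h(\frac12,z)$ and $h'(\frac12,z)$ are entire of order at most $\frac12$. The same holds for the solution $\tilde h\sim(1-x)^m$ at $1$. The expression $a^{1-m}(h\tilde h'-h'\tilde h)$ does not depend on $x$, and letting $x\to1$ shows that it is a nonzero constant times $\Psi(z)$. So $\Psi$ is entire of order at most $\frac12$.

By Green's identity, $(z-z_k)\int_0^1h\,h_k\,w$ is a nonzero constant times $\Psi(z)$. So each zero is simple. Hadamard's theorem now gives
\[
\prod_{k\ge1}\Bigl(1-\frac{2s}{\Pi(z_k)}\Bigr)
=\prod_{0\le j<m}\prod_{k\ge1}\frac{z_k-\eta_j(s)}{z_k-\eta_j(0)}
=\prod_{0\le j<m}\frac{\Psi(\eta_j(s))}{\Psi(\eta_j(0))},
\]
where no denominator vanishes because $\Pi(z_k)>0$. This proves \eqref{mgf}.
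\end{proof}

In particular, let $q=1$ and write $z=\kappa(\kappa+1)-(m^2-1)/3$. Then $h=x^m\,{}_2F_1(-\kappa,\kappa+1;m+1;x)$, and
\[
\Psi=\frac{m!\,(m-1)!}{\Gamma(m+1+\kappa)\Gamma(m-\kappa)},\qquad
\Pi=\prod_{0\le i<m}\bigl(\kappa(\kappa+1)-i(i+1)\bigr).
\]
The zeros are $\kappa=k+m-1$, which recovers $\lambda_k=k(k+1)\cdots(k+2m-1)$. For general $q$, $h$ is a Heun function.

The class of weights in Theorem \ref{thm:KL} cannot be enlarged.

\begin{thm}\label{thm:conv}
Let $w$ be any weight. Suppose that infinitely many $u_k$ are eigenfunctions of one second-order operator $\Lambda$ with smooth real coefficients and nowhere vanishing leading coefficient on $(0,1)$. Then $w$ is as in Theorem \ref{thm:KL}.
\end{thm}

\begin{proof}
The commutator $[\Lambda,w^{-1}D^n]$ kills infinitely many functions that are linearly independent on every subinterval, so it is zero. Let $-p$ be the leading coefficient of $\Lambda$. The coefficient of $D^{n+1}$ in the commutator shows that, after rescaling $\Lambda$, we have $p>0$ and $w=p^{-m}$.

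Also $\Lambda$ preserves $\mathcal P=\ker D^n$. Applying it to $1,x,x^2$ shows that its coefficients are polynomials. Write $\Lambda x^j=\sum_\delta r_\delta(j)x^{j+\delta}$, where each $r_\delta$ has degree at most $2$. For $\delta\ge3$, $r_\delta$ vanishes at $n-1,n-2,n-3$, hence identically. Thus $\deg p\le4$.

By \eqref{trace}, $p$ has no multiple zero at $0$ or $1$. If $p(0)\ne0$, then $0$ is an ordinary point of $\Lambda$, and $u_k(0)=u_k'(0)=0$ forces $u_k=0$. The same applies at $1$. So both endpoints are simple zeros of $p$.
\end{proof}

\subsection{One-sided weights}

\begin{thm}\label{thm:det}
Let $\deg a\le4$, $a_0=0<a_1$, $a>0$ on $(0,1]$, and $w=a^{-m}$. Then $\E\,e^{sA^{[m]}(w)}=(\Delta(0)/\Delta(s))^{1/2}$ for $2s<\min_k\lambda_k$, where
\[
\Delta(s)=\frac{\det\bigl[\partial_x^ih(1,\eta_j(s))\bigr]_{0\le i,j<m}}{\prod_{i<j}(\eta_j(s)-\eta_i(s))}
\]
is extended by continuity to coinciding roots.
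\end{thm}

\begin{proof}
On $x^mC[0,1]$, define $Vf(x)=\frac{(-1)^m}{(n-1)!}\int_0^x(x-y)^{n-1}f(y)w(y)\dd y$. Put $Ec=\sum_{j<m}c_jx^{m+j}$ for $c\in\C^m$, and $Jf=(f^{(i)}(1))_{i<m}$. The Green operator of the eigenvalue problem is $K=V-E(JE)^{-1}JV$.

After conjugation by $x^m$ all kernels are continuous, and the Fredholm series is unchanged. Since $V$ is a Volterra operator and $K-V$ has rank at most $m$,
\[
\prod_k(1-\lambda/\lambda_k)=\det(I-\lambda K)=\frac{\det\bigl(J(I-\lambda V)^{-1}E\bigr)}{\det(JE)} .
\]
The columns of $(I-\lambda V)^{-1}E$ are the unique analytic solutions of \eqref{ode} of the form $x^{m+j}+O(x^n)$. For $\lambda=2s$, the solutions $h(\cdot,\eta_j)$ are combinations of them, with matrix $\bigl([x^{m+i}]h(x,\eta_j)\bigr)_{i,j}$. By \eqref{mon}, $[x^{m+i}]h(x,z)$ is a polynomial in $z$ of degree exactly $i$. So the determinant of this matrix is a nonzero constant times $\prod_{i<j}(\eta_j-\eta_i)$.
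\end{proof}

In particular, for $m=2$ and $w=x^{-2}$ we have $\Pi(z)=z^2$ and $h=(2x/z)J_2(2\sqrt{zx})$. Therefore
\[
\E\,e^{sA^{[2]}(x^{-2})}=\sqrt{\frac{\kappa^5}{192\,\bigl(I_1(\kappa)J_2(\kappa)-J_1(\kappa)I_2(\kappa)\bigr)}},\qquad \kappa=2(2s)^{1/4}.
\]

\section{The classification of solvable weights}\label{sec:class}

We now drop the requirement that a single second-order operator should produce the eigenfunctions.

\subsection{Closed forms and the main theorem}

\begin{df}
A function has a \emph{closed form} if it lies in a finite tower of differential fields over $\C(x)$, with constants $\C$, in which each step is either algebraic or generated by solutions of an equation $y''+py'+qy=r$ with coefficients in the preceding field.
\end{df}

This covers the elementary, Bessel, Legendre, hypergeometric and Heun functions. The class is closed under arithmetic operations, integration and exponentiation.

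\begin{thm}\label{thm:class}
Let $m\ge2$ and let $w$ be a semiclassical weight. The following are equivalent.
\begin{itemize}
\item[(i)] $w$ is of power type and appears in Table \ref{tab}.
\item[(ii)] For every $\lambda\in\C$, the operator $(-1)^mD^{2m}-\lambda w$ is a product of operators of order at most $2$ whose coefficients are algebraic functions.
\item[(iii)] For uncountably many $\lambda$, equation \eqref{ode} has a nonzero closed-form solution.
\end{itemize}
If these hold, every eigenfunction has a closed form. If they fail, then
\begin{itemize}
\item[(a)] no $u_k$ has a closed form when $w$ is transcendental;
\item[(b)] only finitely many $u_k$ have a closed form when $w$ is algebraic and no $\gamma_e$, including $\gamma_\infty$, lies in $\{-2m,-4m,\dots\}$.
\end{itemize}
\end{thm}

\begin{co}\label{co:sym}
Let $w=(x(1-x))^{-\gamma}$ with $0\le\gamma<2m$. All eigenfunctions have a closed form if
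\[
\gamma=0,\qquad\gamma=m,\qquad\gamma=\tfrac{4m}3\ \ (3\nmid m),\qquad\text{or}\qquad\gamma=\tfrac{3m}2\ \ (m\text{ odd}).
\]
Otherwise at most finitely many do. The inverse-variance weight, $\gamma=2m-1$, falls in the second case for every $m\ge2$.
\end{co}

\begin{proof}
The exponents are $-\gamma$, $-\gamma$ and $2\gamma-4m$. The weight appears in Table \ref{tab} exactly in the four stated cases. An exponent is a negative multiple of $2m$ only when $\gamma\in\{0,m\}$.
\end{proof}

Clearly (ii) gives every solution of \eqref{ode} a closed form, and so implies (iii). After some preparation, we prove (i)$\Rightarrow$(ii) in Sec.~\ref{sec:suff}, (iii)$\Rightarrow$(i) in Sec.~\ref{sec:nec}, and (a), (b) in Sec.~\ref{sec:fin}.

\subsection{Galois groups and local models}

For a M\"obius map $\varphi$, the substitution $u\mapsto(\varphi')^{-(n-1)/2}u\circ\varphi$ replaces $w$ in \eqref{ode} by $(\varphi')^n\,w\circ\varphi$. This is immediate for affine maps. For the inversion it follows from $D^n[x^{n-1}u(1/x)]=x^{-n-1}u^{(n)}(1/x)$. The signature is preserved, so any point, including $\infty$, may be moved to $0$.

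We use the standard Picard-Vessiot theory, as in van der Put and Singer (2003). Let $G_\lambda$ be the differential Galois group of \eqref{ode} over $\C(x,w)$, and $\g_\lambda$ its Lie algebra. The skew form $\sum_{j<n}(-1)^ju^{(j)}v^{(n-1-j)}$ is constant on pairs of solutions, so $G_\lambda\subset Sp_n$.

Call a Lie algebra \emph{small} if its quotient by the radical is a sum of copies of $\mathfrak{sl}_2$, possibly none. A linear Lie algebra $\g$ has \emph{property} (S) if its image $\g|_U$ is small for some $\g$-stable subspace $U\ne0$. Since $n\ge4$, $\mathfrak{sp}_n$ does not have (S). We quote three results.

\begin{itemize}
\item[(F1)] (Singer, 1985.) If a linear equation has a nonzero closed-form solution, then the Lie algebra of its Galois group has (S).
\item[(F2)] (Schlesinger's theorem.) For an equation with only regular singularities on a compact Riemann surface, the monodromy group is Zariski dense in the Galois group.
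\item[(F3)] (Katz, 1990, Lemma 3.5.6 and Theorem 3.6.) Let $\vartheta=\zeta\,\mathrm d/\mathrm d\zeta$ and $d\ge3$. Suppose that the multiset $\{b_1,\dots,b_d\}$ in $\C/\Z$ is not invariant under translation by $1/l$ for any integer $l\ge2$. Let $G$ be the Galois group of $\prod_j(\vartheta-b_j)u=\zeta u$ over $\C(\zeta)$. Then the derived group of $G^\circ$ is $SL_d$ if $d$ is odd, and is $SL_d$, $SO_d$ or $Sp_d$ if $d$ is even.
\end{itemize}

The next lemma expresses smallness by polynomial equations, so that it survives passage to a limit.

\begin{lm}\label{lm:Z}
A complex linear Lie algebra $\h$ is small if and only if $Z(S,T):=[\operatorname{ad}_S^3T,\operatorname{ad}_ST]$ is a nilpotent matrix for all $S,T\in\h$. In particular, (S) passes to subalgebras.
\end{lm}

\begin{proof}
In $\mathfrak{sl}_2$, $\operatorname{ad}_S^3$ is a multiple of $\operatorname{ad}_S$, so $Z=0$. If $\h$ is small, $Z$ therefore takes values in $[\h,\h]\cap\operatorname{rad}\h$, which consists of nilpotent matrices.

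Otherwise $\h$ contains a simple algebra of rank at least $2$. For adjacent simple roots $\alpha,\beta$ and a generic Cartan element $S$,
\[
Z(S,e_\alpha+e_\beta)=\alpha(S)\beta(S)\bigl(\alpha(S)^2-\beta(S)^2\bigr)[e_\alpha,e_\beta]\ne0 .
\]
So $Z$ takes a nonzero value on a compact real form, which is Zariski dense. That value is diagonalizable, hence not nilpotent.
\end{proof}

\begin{lm}[Local models]\label{lm:model}
Let $b,c\ne0$, $\gamma\ne-n$ and $\nu=n/(n+\gamma)$.
\begin{itemize}
\item[(1)] The equation $u^{(n)}=ce^{by}u$ has Galois group $Sp_n$ over $\C(y,e^{by})$. So does $u^{(n)}=cy^\gamma u$ over $\C(y,y^\gamma)$ if $\nu\notin\Z$.
\item[(2)] Let $\nu\in\Z$ and $g=\gcd(\nu,n)$. Over $\C(y^{1/\nu})$, the equation $u^{(n)}=cy^\gamma u$ is isomorphic to a direct sum of equations of order $g$. If $g\ge3$, its Galois Lie algebra does not have (S).
\end{itemize}
\end{lm}

\begin{proof}
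(1) With $\zeta=cb^{-n}e^{by}$, the first equation is $\vartheta^nu=\zeta u$. With $r=n+\gamma$ and $\zeta=cr^{-n}y^r$, the second is $\prod_{0\le j<n}(\vartheta-j/r)u=\zeta u$. In both cases $\sum_je^{2\pi ib_j}\ne0$; in the second case this is because $n/r\notin\Z$. Translation by $1/l$ multiplies this sum by $e^{2\pi i/l}\ne1$, so (F3) applies.

Adjoining $y$ to $\C(\zeta)$ is a Picard-Vessiot extension with commutative group. So the Galois group over the larger field still contains $SL_n$, $SO_n$ or $Sp_n$. It also preserves a nondegenerate skew form, hence equals $Sp_n$.

(2) With $y=z^\nu$ and $\theta=z\,\mathrm d/\mathrm dz$, the equation is
\[
\prod_{0\le j<n}(\theta-\beta_j)u=\kappa z^nu,\qquad \beta_j=\nu j,\quad\kappa=c\nu^n .
\]
For arbitrary exponents $\beta_j$, the map $u\mapsto(\theta-\beta_i)u$ sends solutions to solutions of the equation with $\beta_i$ replaced by $\beta_i+n$. It is injective because $z^{\beta_i}$ is not a solution. So the isomorphism class over $\C(z)$ depends only on the exponents modulo $n$.

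These residues are $0,g,\dots,n-g$, each taken $g$ times. Since
\[
\prod_{0\le i<n/g}(\theta-gi)^g=z^n(z^{-g}\theta^g)^{n/g},
\]
we obtain the direct sum of the equations $\theta^gv=\kappa'z^gv$ over the roots $\kappa'$ of $\kappa'^{\,n/g}=\kappa$.

Each summand is an algebraic pullback of $\vartheta^gv=\zeta v$. Let $g\ge3$. By (F3), the Lie algebra of a summand contains $\mathfrak{sl}_g$ if $g$ is odd. If $g$ is even, the summand is self-adjoint and its Lie algebra is $\mathfrak{sp}_g$. In either case it is irreducible and not small. Every nonzero stable subspace projects onto some summand, so (S) fails.
\end{proof}

\subsection{The listed weights are solvable}\label{sec:suff}

A weight belongs to the first four rows of Table \ref{tab} exactly when every $\gamma_e$ lies in $\{0,-m,-2m,\dots\}$, that is, when $w=a^{-m}$ with $\deg a\le4$. Then (ii) follows by factoring $\Pi(L)-\lambda$. The fifth row follows from Lemma \ref{lm:model}(2) after a M\"obius map. For the last three rows we use monodromy.

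\begin{lm}\label{lm:log}
Let $w$ be algebraic, with Riemann surface $\mathcal X$. Suppose that $\nu_e$ is a positive integer, and put $g_e=\gcd(\nu_e,n)$. At each point of $\mathcal X$ above $e$, equation \eqref{ode} has at worst a regular singularity, and the local monodromy $M$ satisfies $(M-I)^{g_e}=0$.
\end{lm}

\begin{proof}
Move $e$ to $0$. The equation becomes $\prod_{j<n}(xD-j)u=\lambda x^rf(x)u$, with $f$ analytic and $r=n/\nu_e>0$. This is regular singular in the local coordinate $x^{g_e/\nu_e}$ of $\mathcal X$.

Solve it by iteration, starting from $1,x,\dots,x^{n-1}$. The $k$-th correction lies in $x^{kr}\C[[x]][\log x]$. Its degree in $\log x$ exceeds that of the previous one by at most $1$, and can do so only if $kr$ is an integer less than $n$. The integers of the form $kr$ are the multiples of $n/g_e$, so there are $g_e-1$ such steps. Hence all solutions have degree less than $g_e$ in $\log x$, with coefficients that are single-valued near the point of $\mathcal X$.
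\end{proof}

The following fact is known from the theory of double affine Hecke algebras (Oblomkov, 2004). We include a short proof.

\begin{lm}\label{lm:four}
If $M_1M_2M_3M_4=I$, $(M_i-I)^2=0$ for all $i$, and the $M_i$ act irreducibly on $\C^d$, then $d\le2$.
\end{lm}

\begin{proof}
Put $R_i=M_i-I$. Then
\[
M_1M_2+(M_1M_2)^{-1}=2I+R_1R_2+R_2R_1,
\]
which commutes with $R_1$ and $R_2$. It equals the corresponding expression in $M_3,M_4$, so it also commutes with $R_3$ and $R_4$, and is a scalar.

Apply the same argument to $(M_2,M_3,M_4,M_1)$ and $(M_1,M_2M_3M_2^{-1},M_2,M_4)$. We find that $R_1$, $R_2$ and $M_2R_3M_2^{-1}$ have zero squares and scalar anticommutators. The algebra they generate thus has dimension at most $8$. By Burnside's theorem, its dimension is $d^2$.
\end{proof}

Now let $w$ belong to one of the last three rows. The surface $\mathcal X$ is a cyclic cover of the sphere, with ramification index $\nu_e/g_e$ over $e$. The data are as follows.
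\[
\begin{array}{ccccc}
\text{signature}&(g_e)&\text{degree of }\mathcal X&\text{genus}&\text{points of $\mathcal X$ with }g_e=2\\ \hline
(3,3,3)&(1,1,1)&3&1&0\\
(2,4,4)&(2,2,2)&2&0&2+1+1\\
(2,3,6)&(2,1,2)&3&0&3+0+1
\end{array}
\]
In the first case, Lemma \ref{lm:log} shows that the monodromy factors through the fundamental group of a torus, which is commutative. In the other two cases, Lemma \ref{lm:four} applies to each composition factor of the monodromy. So in all cases the composition factors have dimension at most $2$. By (F2), the same holds for $G_\lambda$. A composition series then gives the factorization (ii) over $\C(x,w)$.

\paragraph{An elliptic example.}
Let $m=2$ and $w=(x(1-x))^{-8/3}$. Put $z=\int_0^x(t(1-t))^{-2/3}\dd t$ and $u=x(1-x)v(z)$. Let $\wp,\zeta,\sigma$ be the Weierstrass functions of the lattice $\mathrm B(\frac13,\frac13)\,\Z[e^{\pi i/3}]$. The Schwarzian derivative of $x(z)$ is $-4\wp$, and \eqref{ode} becomes
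\[
v''''-20(\wp v')'=\lambda v .
\]
Hermite's product
\[
v=\prod_{i=1}^3\frac{\sigma(z+b_i)}{\sigma(z)\sigma(b_i)}\,e^{-z\zeta(b_i)}
\]
solves this equation whenever the $b_i$ and their sum lie off the lattice and
\[
\sum_i\wp(b_i)=0,\qquad\sum_i\wp(b_i)\wp'(b_i)=0,\qquad\lambda=-10\sum_i\wp(b_i)^2 .
\]
Indeed, these conditions give $v=z^{-3}+\text{const}+\lambda z/40+O(z^3)$, so the difference of the two sides of the equation is entire. That difference has the same multipliers as $v$. They are not those of an exponential, so it vanishes.

\subsection{No other weight is solvable}\label{sec:nec}

We let $\lambda$ degenerate while magnifying a neighbourhood of a zero or singularity of $w$, so that a local model appears. To compare the Galois groups we need a version of the specialization theorem of Katz (1990, Sec.~2.4); see also Andr\'e (2001). Because $w$ may be transcendental, we repeat Katz's argument in our setting.

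For a field $F$, write $F\{\!\{t\}\!\}$ for the field of formal Puiseux series, and put $C=\C\{\!\{t\}\!\}$. This field is algebraically closed and abstractly isomorphic to $\C$. For a subspace $U\subset C^d$, let $\overline U\subset\C^d$ be the set of values at $t=0$ of those vectors in $U$ that contain no negative power of $t$. Then $\dim\overline U=\dim U$.

\begin{lm}\label{lm:spec}
Let $K_0\supset\C(y)$ be a differential field of meromorphic germs at $y=1$. Let $W=\sum_{j\ge0}W_jt^j$, with all $W_j\in K_0$ holomorphic at $1$. Let $G$ be the Galois group of $u^{(n)}=Wu$ over $K_0\{\!\{t\}\!\}$, and $G_0$ that of $u^{(n)}=W_0u$ over $K_0$, both in the bases normalized at $y=1$. Then their Lie algebras satisfy $\g_0\subset\overline\g$. Hence $\dim\g_0\le\dim\g$, and if $\g$ has (S), so does $\g_0$.
\end{lm}

\begin{proof}
Let $\Phi=\Phi_0+t\Phi_1+\cdots$ be the Wronskian matrix with $\Phi(1)=I$. Its entries are power series in $t$ with holomorphic coefficients, so they generate a Picard-Vessiot extension with constants $C$.

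Let $\mathcal R$ be a polynomial representation of $GL_n$ defined over $\mathbb Q$, and $U$ a $G$-stable subspace. The ratios of the Pl\"ucker coordinates of $\mathcal R(\Phi)U$ are Galois invariant, so they lie in $K_0\{\!\{t\}\!\}$. Choose a basis of $U$ that reduces to a basis of $\overline U$, and set $t=0$. The ratios for $\mathcal R(\Phi_0)\overline U$ then lie in $K_0$. Thus $\overline U$ is $G_0$-stable.

Apply this to the space $I_d$ of polynomials of degree at most $d$ in the matrix entries that vanish on $G$, with $GL_n$ acting by right translation. The elements of $\overline{I_d}$ vanish at the identity, hence on all of $G_0$.

Choose $l$ so that $G$ is defined over $\C((t^{1/l}))$. We have shown that $G_0$ lies in the special fibre of the schematic closure of $G$ in $GL_n$ over $\C[[t^{1/l}]]$. This closure is a flat group scheme in characteristic zero, so it is smooth by Cartier's theorem. The Lie algebra of its special fibre is therefore $\overline\g$, and $\g_0\subset\overline\g$.

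Finally, if $\g|_U$ is small, then $Z(S,T)^nU=0$ for all $S,T\in\g$. Setting $t=0$ gives the same identity for $\overline\g$ and $\overline U$, and Lemma \ref{lm:Z} applies.
\end{proof}

\paragraph{Generic values of $\lambda$.}
Normalize $w(\frac12)=1$, and put $\rho=w'/w$. Choose a countable algebraically closed field $k_0\subset\C$ with $\rho\in k_0(x)$. The field $k_0(x,w)\subset k_0((x-\frac12))$ has constants $k_0$. The fields $\C(x,w)$ and $C(x,w)$ arise from it by extension of constants.

Call $\lambda$ in $\C$ or in $C$ \emph{generic} if $\lambda\notin k_0$. Both fields are algebraically closed and have the same transcendence degree over $k_0$. Hence any two generic values correspond under a field isomorphism over $k_0$, which also carries one Galois group to the other.

\begin{lm}\label{lm:generic}
Let $\lambda$ be generic.
\begin{itemize}
\item[(1)] If $w$ is not of power type, or if some $\nu_e\notin\Z\cup\{\infty\}$, then $G_\lambda=Sp_n$.
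\item[(2)] If some $\nu_e\in\Z$ has $\gcd(\nu_e,n)\ge3$, then $\g_\lambda$ does not have (S).
\end{itemize}
\end{lm}

\begin{proof}
If $w$ is not of power type, then $\rho\dd x$ has a multiple pole $e$ on the sphere. In all cases we may assume, after the inversion $x\mapsto1/x$, that the point $e$ in question is finite.

At a simple pole of $\rho$, put $x=e+ty$ and $W_0=cy^{\gamma_e}$. At a pole with $\rho\sim b(x-e)^{-k-1}$ and $k\ge1$, put $x=e+t+t^{k+1}y$ and $W_0=ce^{by}$. In both cases
\[
\rho\,\frac{\mathrm dx}{\mathrm dy}-\frac{W_0'}{W_0}\in t\,\C[y][[t]] .
\]
Integrating and exponentiating, we obtain a solution $W\in W_0\,(1+t\,\C[y][[t]])$ of $\mathrm dW/\mathrm dx=\rho W$.

By the uniqueness of Picard-Vessiot extensions, $C(x,W)\cong C(x,w)$. Under this isomorphism, $\mathrm d^nu/\mathrm dy^n=Wu$ becomes \eqref{ode} for some nonzero $\lambda\in C$ proportional to $c$. Choose $c\in\C$ so that this $\lambda$ is generic.

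With $K_0=\C(y,W_0)$ we have $C(x,W)\subset K_0\{\!\{t\}\!\}$. So the group $G$ of Lemma \ref{lm:spec} is a subgroup of the generic group. Both claims now follow from Lemmas \ref{lm:spec} and \ref{lm:model}.
\end{proof}

Assume (iii). Then (S) holds for some generic $\lambda$, by (F1). By Lemma \ref{lm:generic}, $w$ is of power type, and each $\nu_e$ is either $\infty$ or a nonzero integer with $\gcd(\nu_e,n)\le2$. The definition of $\gamma_\infty$ gives
\begin{equation}\label{GB}
\sum_e(1-1/\nu_e)=2 .
\end{equation}
Every nonzero term of this sum is at least $\frac12$. If some $\nu_e=-\nu<0$, the other terms add up to $1-1/\nu<1$, so the signature is $(-1)$ or $(\nu,-\nu)$. Otherwise the solutions of \eqref{GB} are
\[
(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).
\]
The inequalities $\gcd(\nu_e,2m)\le2$ are exactly the conditions in Table \ref{tab}. This proves (i).

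\subsection{The eigenfunctions}\label{sec:fin}

It remains to prove (a) and (b). These need a separate argument, since the $\lambda_k$ form a countable set and need not be generic. Suppose that (i) fails, and let $\Sigma$ be the set of $\lambda\ne0$ for which $\g_\lambda$ has (S). By Sec.~\ref{sec:nec}, $\Sigma\subset k_0$. By (F1), it contains every $\lambda_k$ for which $u_k$ has a closed form.

If $w$ is transcendental, then $w\mapsto cw$ is a differential automorphism of $\C(x,w)$ for each $c\ne0$. So $G_\lambda$ is, up to conjugacy, independent of $\lambda\ne0$, and $\Sigma$ is empty. This proves (a).

Now let $w$ be as in (b), with Riemann surface $\mathcal X$. We show that $\Sigma$ is finite by a constructibility argument in the manner of Singer (1993). Let $\mathcal S\subset\mathcal X$ be the finite set of points above $\infty$ or above some $e$ with $\gamma_e\ne0$. Normalize the Wronskian matrix $\Phi$ of \eqref{ode} at a fixed point outside $\mathcal S$.

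\begin{lm}\label{lm:constr}
Fix a polynomial representation $\mathcal R$ of $GL_n$ and a Grassmannian $\mathrm{Gr}$ of its subspaces. The pairs $(\lambda,U)\in\C^*\times\mathrm{Gr}$ with $U$ stable under $G_\lambda$ form a constructible set.
\end{lm}

\begin{proof}
A subspace $U$ is stable exactly when $x\mapsto\mathcal R(\Phi(x))U$ defines a morphism $\mathcal X\to\mathrm{Gr}$. The morphisms obtained in this way are those horizontal for the connection, which is an algebraic condition on the morphism and $\lambda$. Morphisms of bounded degree form a scheme of finite type. By Chevalley's theorem, it is therefore enough to bound the degree independently of $\lambda$ and $U$.

Let $f$ be a generic linear combination of the Pl\"ucker coordinates of $\mathcal R(\Phi)U$. It is a polynomial of bounded degree in the entries of $\Phi$. The group $G_\lambda$ acts on it by a character, so $\mathrm df/f$ is meromorphic on $\mathcal X$. The residues of $\mathrm df/f$ outside $\mathcal S$ add up to the degree of the morphism. Hence it suffices to bound the residues on $\mathcal S$ from below.

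Move the underlying point $e$ to $0$. By hypothesis $\gamma_e\ne-n$. If $\gamma_e>-n$, iteration as in Lemma \ref{lm:log} shows that the solutions are polynomials in $\log x$ whose coefficients are Puiseux series of nonnegative order.

If $\gamma_e<-n$, put $z=\int w^{1/n}\dd x$. This Puiseux series has negative order, and it has no logarithmic term because $\gamma_e/n\notin\Z$. In the variable $z$, the function $v=w^{(n-1)/(2n)}u$ satisfies
\[
v^{(n)}+\sum_{j\ge2}O(z^{-j})\,v^{(n-j)}=(-1)^m\lambda v .
\]
So there is a formal basis $u=e^{\mu z}w^{-(n-1)/(2n)}(1+\cdots)$, where $\mu^n=(-1)^m\lambda$ and the dots denote a Puiseux series of positive order.

In both cases, the formal expansion of $f$ is a finite sum of terms $e^Q(\log x)^i\phi$. Here $Q$ is a finite sum of negative powers of $x$, and $\phi$ is a Puiseux series whose order is bounded below independently of $\lambda$ and $U$. Since $f'/f$ is a Puiseux series, only one term occurs, and it has $i=0$. The residue of $\mathrm df/f$ is then the order of $\phi$ times the ramification index, which gives the required bound.
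\end{proof}

A countable constructible subset of $\C^*$ is finite. We apply this in two cases.

\emph{Case 1: some $\nu_e\notin\Z\cup\{\infty\}$.} The generic group is $Sp_n$, which acts irreducibly on every $\operatorname{Sym}^j\C^n$. By Jordan's theorem, the irreducible representations of finite subgroups of $GL_n(\C)$ have bounded dimension. Fix $j$ with $\dim\operatorname{Sym}^j\C^n$ above this bound.

By Lemma \ref{lm:constr}, for all but finitely many $\lambda$ the group $G_\lambda$ is irreducible on both $\operatorname{Sym}^j\C^n$ and $\operatorname{Sym}^2\C^n\cong\mathfrak{sp}_n$. The first property makes $G_\lambda$ infinite. The second then forces $\g_\lambda=\mathfrak{sp}_n$. So $\Sigma$ is finite.

\emph{Case 2: all $\nu_e\in\Z\cup\{\infty\}$.} The signature is one of those found from \eqref{GB}, with some $\gcd(\nu_e,n)\ge3$. For $(\nu,-\nu)$, the set $\Sigma$ is empty by Lemma \ref{lm:model}(2). For the three triangular signatures, every $\nu_e$ divides $n$, so $w$ is rational. By Lemma \ref{lm:log} and (F2), $G_\lambda$ is then the closure of a group generated by unipotent matrices, and is connected.

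We claim that $\lambda\in\Sigma$ if and only if there are $G_\lambda$-stable subspaces $0\ne U\subset\C^n$ and $\h\subset\mathfrak{gl}_n$ such that $\h$ is a Lie algebra preserving $U$, and $\h|_U$ is irreducible and small. If $\lambda\in\Sigma$, take $\h=\g_\lambda$ and a minimal $U$. Conversely, given such a pair, $\g_\lambda|_U$ normalizes $\h|_U$, which is semisimple up to scalars. Derivations of a semisimple algebra are inner, so Schur's lemma gives $\g_\lambda|_U\subset\h|_U+\C I$. Thus $\lambda\in\Sigma$.

By Lemmas \ref{lm:Z} and \ref{lm:constr}, the claim shows that $\Sigma$ is constructible, hence finite. Each $\lambda_k$ has finite multiplicity, so (b) follows. This completes the proof of Theorem \ref{thm:class}. \qed

\medskip
The set $\Sigma$ can be infinite without the restriction in (b). For $m=2$ and $w=x^{-3}(1-x)^{-1}$, where $\gamma_\infty=-4$, the operator $w^{-1}D^4$ is triangular on the monomials. So \eqref{ode} has polynomial solutions for infinitely many $\lambda$. Such solutions need not satisfy the boundary conditions, and we do not know whether the conclusion of (b) can fail.

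\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Anderson, T. W. and Darling, D. A. (1952). Asymptotic theory of certain ``goodness of fit'' criteria based on stochastic processes. \emph{Ann. Math. Statist.} \textbf{23} 193--212.

Andr\'e, Y. (2001). Diff\'erentielles non commutatives et th\'eorie de Galois diff\'erentielle ou aux diff\'erences. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{34} 685--739.

Combot, T. (2016). Integrability of the one dimensional Schr\"odinger equation. arXiv:1609.04348.

Deheuvels, P. and Martynov, G. (2003). Karhunen-Lo\`eve expansions for weighted Wiener processes and Brownian bridges via Bessel functions. In \emph{High Dimensional Probability III} 57--93. Birkh\"auser, Basel.

Etingof, P. and Rains, E. (2011). On algebraically integrable differential operators on an elliptic curve. \emph{SIGMA} \textbf{7} 062.

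Hwang, H.-K. and Kuriki, S. (2024). Integrated empirical measures and generalizations of classical goodness-of-fit statistics. arXiv:2404.06040.

Katz, N. M. (1990). \emph{Exponential Sums and Differential Equations}. Princeton University Press.

Lachal, A. (2011). A class of bridges of iterated integrals of Brownian motion related to various boundary value problems involving the one-dimensional polyharmonic operator. arXiv:1108.2132.

Nazarov, A. and Petrova, Y. (2023). $L_2$-small ball asymptotics for Gaussian random functions: a survey. arXiv:2305.08927.

Oblomkov, A. (2004). Double affine Hecke algebras of rank 1 and affine cubic surfaces. \emph{Int. Math. Res. Not.} \textbf{2004} 877--912.

Pycke, J. R. (2021). On three families of Karhunen-Lo\`eve expansions associated with classical orthogonal polynomials. \emph{Results Math.} \textbf{76} 148.

Rodr\'iguez, J. C. and Viollaz, A. J. (1995). A Cram\'er-von Mises type goodness of fit test with asymmetric weight function. \emph{Comm. Statist. Theory Methods} \textbf{24} 1095--1120.

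Sinclair, C. D., Spurr, B. D. and Ahmad, M. I. (1990). Modified Anderson Darling test. \emph{Comm. Statist. Theory Methods} \textbf{19} 3677--3686.

Singer, M. F. (1985). Solving homogeneous linear differential equations in terms of second order linear differential equations. \emph{Amer. J. Math.} \textbf{107} 663--696.

Singer, M. F. (1993). Moduli of linear differential equations on the Riemann sphere with fixed Galois groups. \emph{Pacific J. Math.} \textbf{160} 343--395.

van der Put, M. and Singer, M. F. (2003). \emph{Galois Theory of Linear Differential Equations}. Springer, Berlin.

Whittaker, E. T. and Watson, G. N. (1927). \emph{A Course of Modern Analysis}, 4th ed. Cambridge University Press.

\endgroup
\end{document}
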